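\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\spec}{\mathrm{spec}\,}
\newcommand{\half}{{\textstyle\frac12}}

\begin{document}

\title{Random Menshov Spectra via the Fej\'er Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Kozma--Olevski\v{\i} theorem
that the randomly perturbed integers almost surely form a Menshov spectrum
for $\RR$. Two textbook estimates for the Fej\'er kernel replace both the
Menshov--K\"orner lemma and the completeness theorem on which the original
proof depends.
\end{abstract}
\maketitle

\section{Introduction}

Menshov \cite{Men} discovered that a measurable function on the circle can
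always be expanded in a trigonometric series converging almost everywhere
(a.e.). For functions on the line, integer frequencies obviously do not
suffice. Kozma and Olevski\v{\i} showed that slightly displaced integers can
do so, first with a special choice of the displacements \cite{KO99} and then
with a random one \cite{KO03}. Here we give a simpler proof of the second
result. Let $L^0(\RR)$ be the space of measurable functions
$f:\RR\to\mathbb{C}$.

\begin{defn*}
An increasing real sequence $\Lambda=\{\lambda(n)\}_{n\in\ZZ}$ is a
\emph{Menshov spectrum for $\RR$} if each $f\in L^0(\RR)$ has an expansion
\begin{equation}\label{rep}
f(x)=\lim_{T\to\infty}\sum_{|\lambda(n)|<T}c(n)e^{i\lambda(n)x}
\quad\text{a.e.}
\end{equation}
\end{defn*}

\begin{thm*}[Kozma and Olevski\v{\i}]
If $r(n)$, $n\in\ZZ$, are independent and uniform on $[-\half,\half]$, then
with probability one $\{n+r(n)\}$ is a Menshov spectrum for $\RR$.
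\end{thm*}

The proof in \cite{KO03} imports two substantial results. One is
Olevski\v{\i}'s theorem \cite{Ol} on the completeness in $L^0(\RR)$ of
exponentials with almost integer frequencies. The other is the
Menshov--K\"orner lemma (\cite{Ko}, \cite[Lemma 2.1]{KO01}), which supplies a
polynomial of mean zero, close to $1$ in measure, with small coefficients and
uniformly bounded partial sums.

We use neither. Our only auxiliary polynomial is $1$ minus the Fej\'er
kernel. Its coefficients are not small, and we compensate by dividing the
function to be approximated into $J$ \emph{equal} parts. This is possible
because the partial sums of the kernel are $O(1/\epsilon)$ outside a set of
measure $\epsilon$. If each part is allowed an exceptional set $J$ times
smaller, this bound grows by a factor $J$, which is exactly cancelled by the
size of the part. The same polynomial, applied to a single exponential, gives
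all the completeness we need.

From \cite{KO03} we retain the recurrence of finite patterns in $r(n)$, the
use of products $F(x)Q(lx)$, and the classical scheme of successive
approximation. The products go back to Olevski\v{\i} and K\"orner; see
\cite[\S2.3]{KO01}. Moving exponentials to high frequencies one at a time, as
in \S\ref{dense}, has a precedent in \cite[\S3.2]{KO01}, and averaging
dilates is a familiar way of making Fourier coefficients small.

\section{Preliminaries}

A \emph{polynomial} is a finite sum $P(x)=\sum\widehat P(\xi)e^{i\xi x}$ with
real frequencies $\xi$, the set of which is denoted by $\spec P$. Partial sums
are always symmetric, and we write
\[
\|P\|_A:=\sum|\widehat P(\xi)|,\qquad
P^*(x):=\max_{T>0}\Big|\sum_{|\xi|<T}\widehat P(\xi)e^{i\xi x}\Big|.
\]

Fix a probability measure $\mu$ on $\RR$ whose density is a positive constant
on each interval $[2\pi n,2\pi(n+1))$. From now on ``measure'' means $\mu$.
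It has the same null sets as Lebesgue measure, and for every integer $l\ge1$,
\begin{equation}\label{sine}
\mu\{x:|\sin(lx/2)|<\epsilon\}=\tfrac2\pi\arcsin\epsilon\le\epsilon,
\qquad 0<\epsilon<1.
\end{equation}
Polynomials are dense in $L^0(\RR)$ for convergence in measure. Indeed,
outside a set of small measure a measurable function agrees with a continuous
function of some large period, and the latter is a uniform limit of
polynomials.

\begin{lem}\label{fejer}
Let $Q_k(t):=-\sum_{0<|s|<k}(1-|s|/k)e^{ist}$. If
$|\sin(t/2)|\ge\epsilon>0$, then
\[
|Q_k(t)-1|\le\frac1{k\epsilon^2},\qquad Q_k^*(t)\le\frac2\epsilon .
\]
\end{lem}

\begin{proof}
The function $1-Q_k$ is the Fej\'er kernel:
\[
1-Q_k(t)=\frac1k\sum_{n=0}^{k-1}D_n(t)=\frac{\sin^2(kt/2)}{k\sin^2(t/2)},
\qquad
D_n(t):=\sum_{|s|\le n}e^{ist}=\frac{\sin(n+\half)t}{\sin(t/2)}.
\]
This gives the first bound. Restricting to $|s|\le m$ replaces $D_n$ by
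$D_{\min(n,m)}$, so every partial sum of $1-Q_k$ is an average of Dirichlet
kernels and has modulus at most $1/\epsilon$. Hence
$Q_k^*(t)\le1+1/\epsilon\le2/\epsilon$.
\end{proof}

\section{Proof of the theorem}

\subsection{}\label{prob}

Randomness serves only to verify the hypothesis of a deterministic statement.

\begin{prop*}
Let $\lambda(n)=n+r(n)$ with $|r(n)|<\half$. Assume that for every integer
$k\ge2$ and every choice of $\rho(q)\in[-\half,\half]$, $|q|<k$,
\begin{equation}\label{recur}
\liminf_{l\to+\infty}\ \max_{0<|s|<k,\ |q|<k}|r(sl+q)-\rho(q)|=0,
\end{equation}
where $l,s,q$ are integers. Then $\Lambda=\{\lambda(n)\}$ is a Menshov
spectrum for $\RR$.
\end{prop*}

To see that the random sequence qualifies, fix $k$ and take $l=(2k)^j$,
$j=1,2,\dots$ The indices $sl+q$ in \eqref{recur} are distinct, and their
moduli lie in the intervals $(l/2,kl)$, which are disjoint for different $j$.
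So the arrays $(r(sl+q))_{s,q}$ form a sequence of independent uniform points
in a fixed cube. By the Borel--Cantelli lemma, almost surely they visit each
set of a countable base of the cube infinitely often. Then every point of the
cube is a limit point, which gives \eqref{recur} for all $\rho$ at once.
There are countably many $k$, and almost surely all $|r(n)|<\half$. It
therefore remains to prove the proposition.

\subsection{}

Call a polynomial \emph{admissible} if it has at most one frequency in each
interval $[q-\half,q+\half)$, $q\in\ZZ$. A single exponential is admissible,
and so is any polynomial with spectrum in $\Lambda$.

\begin{lem}\label{block}
Let $F$ be admissible, $0<\epsilon<1$ and $M>0$. There is a polynomial $P$
with $\spec P\subset\Lambda\setminus[-M,M]$ such that, outside a set of
measure at most $2\epsilon$,
\[
|P(x)-F(x)|\le\epsilon^2,\qquad
P^*(x)\le\frac{2|F(x)|}{\epsilon}+2\|F\|_A+\epsilon^2 .
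\]
\end{lem}

\begin{proof}
Allowing zero coefficients, write
\[
F(x)=\sum_{|q|<k}a(q)e^{i(q+\rho(q))x},\qquad -\half\le\rho(q)<\half,
\]
with $k\ge2$ so large that $\|F\|_A/(k\epsilon^2)\le\epsilon^2/2$. For an
integer $l>M+2k$ compare the following sums over $0<|s|<k$, $|q|<k$:
\begin{align*}
F(x)Q_k(lx)&=\sum\widehat{Q_k}(s)a(q)\,e^{i(sl+q+\rho(q))x},\\
P(x)&:=\sum\widehat{Q_k}(s)a(q)\,e^{i\lambda(sl+q)x}.
\end{align*}
Choose $L$ with $\mu\{|x|>L\}\le\epsilon$. The coefficients do not depend on
$l$, and $|e^{i\alpha x}-e^{i\beta x}|\le L|\alpha-\beta|$ on $[-L,L]$. So by
\eqref{recur} we can fix $l$ such that on $[-L,L]$ the absolute differences
of corresponding terms add up to at most $\epsilon^2/2$.

Let $|x|\le L$ and $|\sin(lx/2)|\ge\epsilon$. By \eqref{sine}, this excludes a
set of measure at most $2\epsilon$. Lemma \ref{fejer} gives
\[
|P(x)-F(x)|\le\epsilon^2/2+\|F\|_A\,|Q_k(lx)-1|\le\epsilon^2 .
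\]
The terms of $P$ with $|s|=m$ have frequencies with moduli in $(ml-k,ml+k)$.
These intervals are disjoint and lie to the right of $M$. Hence $\spec P$
avoids $[-M,M]$, and any partial sum of $P$ consists, for some $m$, of all
the terms with $|s|<m$ and some of those with $|s|=m$. The first group
contributes at most
$|F(x)|\,Q_k^*(lx)+\epsilon^2/2\le2|F(x)|/\epsilon+\epsilon^2/2$. The second
contributes at most $2\|F\|_A$, since $|\widehat{Q_k}(\pm m)|\le1$.
\end{proof}

\subsection{}\label{dense}

\emph{Polynomials with spectrum in $\Lambda$ are dense in $L^0(\RR)$.}
Indeed, their closure in measure is a linear space. By Lemma \ref{block} it
contains every exponential $e^{i\xi x}$, $\xi\in\RR$. So it contains all
polynomials, and these are dense.

\subsection{}\label{constr}

Given $f\in L^0(\RR)$, we construct polynomials $A_1,A_2,\dots$ and integers
$1=M_0<M_1<\cdots$ with
\begin{equation}\label{annuli}
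\spec A_N\subset\{\lambda\in\Lambda: M_{N-1}<|\lambda|<M_N\}.
\end{equation}
Write $R_N:=f-A_1-\dots-A_N$, so that $R_0=f$. At step $N$, use
\S\ref{dense} to find a polynomial $F_N$ with spectrum in $\Lambda$ such that
\begin{equation}\label{approx}
|F_N-R_{N-1}|\le4^{-N}
\end{equation}
outside a set of measure at most $2^{-N}$. Take an integer
$J>2^N\|F_N\|_A$, and apply Lemma \ref{block} $J$ times, always with
\[
F=F_N/J,\qquad \epsilon=2^{-N}/J .
\]
Start with $M=M_{N-1}$, and after each application raise $M$ to a larger
integer exceeding the moduli of all the frequencies just used. Call the
resulting polynomials $P_1,\dots,P_J$, let $M_N$ be the last value of $M$,
and put
\[
A_N:=P_1+\dots+P_J .
\]
The union $E_N$ of the $J+1$ exceptional sets of this step has measure at
most $2^{-N}+2J\epsilon=3\cdot2^{-N}$. Outside $E_N$ we have, for
$1\le j\le J$,
\begin{gather}
\big|P_1+\dots+P_j-\tfrac jJF_N\big|\le J\epsilon^2\le4^{-N},\label{whole}\\
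P_j^*\le2^{N+1}|F_N|+3\cdot2^{-N}.\label{part}
\end{gather}

\subsection{}\label{conv}

Since $\sum\mu(E_N)<\infty$, almost every $x$ lies in only finitely many
$E_N$. Fix such an $x$. From \eqref{approx} and \eqref{whole} with $j=J$ we
get $R_N(x)=O(4^{-N})$, and then \eqref{approx} gives $F_N(x)=O(4^{-N})$. A
partial sum of $A_N$ equals $P_1+\dots+P_{j-1}$ plus a partial sum of $P_j$,
for some $j$. Hence \eqref{whole} and \eqref{part} yield, for large $N$,
\[
A_N^*(x)\le(2^{N+1}+1)|F_N(x)|+4\cdot2^{-N}=O(2^{-N}).
\]
By \eqref{annuli}, the terms of all the $A_N$ form a single series
$\sum c(n)e^{i\lambda(n)x}$, and for $M_{N-1}\le T<M_N$,
\[
\Big|f(x)-\sum_{|\lambda(n)|<T}c(n)e^{i\lambda(n)x}\Big|
\le|R_{N-1}(x)|+A_N^*(x)=O(2^{-N}).
\]
This is \eqref{rep}, so the proposition and the theorem are proved.
\hfill$\square$

\section{Remarks}

\subsection{}

The argument also proves Menshov's original theorem. When $\Lambda=\ZZ$ and
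$F$ has integer spectrum, Lemma \ref{block} holds with $P(x)=F(x)Q_k(lx)$.
Such $F$ are dense among the $2\pi$-periodic measurable functions, so
\S\S\ref{constr}--\ref{conv} apply to every $2\pi$-periodic $f$.

\subsection{}

The uniform distribution plays no special role. Let the $r(n)$ be independent
with a common law whose support $S$ is a compact subset of $(-\half,\half)$.

\emph{The sequence $\{n+r(n)\}$ is almost surely a Menshov spectrum for $\RR$
if and only if $S$ is infinite.}

Indeed, the argument of \S\ref{prob} gives \eqref{recur} for all $\rho$ with
values in $S$. So Lemma \ref{block} holds for polynomials with spectrum in
$\Lambda$ and for the exponentials $e^{i\xi x}$, $\xi\in S$. If $S$ is
infinite, these exponentials are complete in $L^2$ on every bounded interval,
because an entire function vanishing on $S$ is zero. Thus the conclusion of
\S\ref{dense} stands, and the rest of the proof is unchanged.

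For finite $S$ we use differences, as in \cite[\S4.1]{KO03}. Let
$\tau f(x):=f(x+2\pi)$. The operator $\prod_{\xi\in S}(\tau-e^{2\pi i\xi})$
annihilates every $e^{i\lambda(n)x}$, and hence every $f$ satisfying
\eqref{rep}. It does not annihilate the indicator function of $[0,1]$.

\end{document}
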